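\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\De}{\nabla_{\!\eps}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Validity of Whitham's modulation equations\\ on their full time interval without spectral stability\\
{\large -- Shadowing in dissipative systems with conservation laws --}}
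\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitham's modulation equations describe slowly varying wave trains. For a Ginzburg-Landau equation coupled to a conservation law, Haas, de Rijk and Schneider showed that a small analytic solution of these equations, given on $[0,T_0]$, approximates a true solution with error $\mathcal O(\eps^{1/2})$ on a possibly shorter interval. Under the same hypotheses we prove validity on all of $[0,T_0]$ with the optimal error $\mathcal O(\eps)$. The wave train may be unstable and the modulation equations may be elliptic. The result holds for a class of parabolic systems and extends to periodic waves without gauge symmetry. On a shorter interval no smallness is needed. Counterexamples show that, in this class, the full-interval result fails without smallness and fails without analyticity. The proof combines exponentially accurate approximations with a convexity argument, which inverts the unstable linearization at an arbitrarily small exponential cost.
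\end{abstract}

\section{Introduction}

Periodic wave trains usually come in families. If the parameters of a wave train vary on scales of order $1/\eps$ in space and time, then their formal evolution is governed by a system of first order conservation laws, Whitham's modulation equations (WMEs). An approximation theorem states that near the modulated wave train built from a solution of the WMEs there is a true solution of the original system.

Two kinds of such theorems are known. The first kind assumes spectral stability and works in Sobolev spaces, see \cite{BKZ20} for the NLS equation and \cite{MZ20} for large modulations in reaction-diffusion systems. The second kind works with analytic functions and allows for instabilities, see \cite{DS09,BKS20} for NLS equations. There the growth of unstable modes is paid for by shrinking the strip of analyticity, so that the estimates end when the strip is used up. Small modulations were also justified in \cite{DSSS09} for reaction-diffusion systems and, assuming hyperbolicity of the WMEs, in \cite{NR10} for roll waves.

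The work closest to ours is that of Haas, de Rijk and Schneider \cite{HRS21}. They prove a theorem of the second kind for the generalized Ginzburg-Landau (gGL) system
\begin{equation}\label{ggl}
\begin{split}
\partial_tA&=(1+i\alpha)\partial_x^2A+A-(1+i\beta)A|A|^2+(\gamma_r+i\gamma_i)AB,\\
\partial_tB&=a\partial_x^2B+c\partial_xB+d\partial_x(|A|^2),
\end{split}
\end{equation}
where $A(x,t)\in\C$, $B(x,t)\in\R$, the coefficients are real, and $a>0$. Given a small analytic solution of the WMEs on $[0,T_0]$, they find a true solution at distance $\mathcal O(\eps^{1/2})$ for $0\le t\le T_1/\eps$. They point out that $T_1$ may be smaller than $T_0$, cf.\ \cite[Theorem 1.2 and Remark 1.3]{HRS21}.

In this paper we show that one can take $T_1=T_0$, however unstable the wave train is. We also obtain the optimal rate, and we examine which of the remaining hypotheses can be dropped.

\subsection{Slow modulations in the gGL system}

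As in \cite{HRS21} we consider the wave train $(A,B)=(e^{\rho+i(qx-\omega t)},0)$, with $e^{2\rho}=1-q^2$ and $\omega=\alpha q^2+\beta e^{2\rho}$. We put $A=e^{\rho+r+i(qx-\omega t+\phi)}$, $\psi=\partial_x\phi$, and introduce a potential $b$ with $B=\partial_xb$. Then \eqref{ggl} is satisfied if
\begin{equation}\label{polar}
\begin{split}
\partial_t\phi&=\partial_x^2\phi+\alpha\partial_x^2r+\beta e^{2\rho}(1-e^{2r})+\alpha\big((\partial_xr)^2-2q\psi-\psi^2\big)+2(q+\psi)\partial_xr+\gamma_iB,\\
\partial_tb&=a\partial_x^2b+cB+de^{2\rho}(e^{2r}-1),\\
\partial_tr&=\partial_x^2r-\alpha\partial_x^2\phi+e^{2\rho}(1-e^{2r})+(\partial_xr)^2-2q\psi-\psi^2-2\alpha(q+\psi)\partial_xr+\gamma_rB.
\end{split}
\end{equation}
Suppose that $(\psi,B,r)$ depends only on $X=\eps x$ and $T=\eps t$. In the limit $\eps\to0$ the last equation gives
\begin{equation}\label{slave}
e^{2\rho+2\check r}=e^{2\rho}+\gamma_r\check B-2q\check\psi-\check\psi^2,
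\end{equation}
and the derivatives of the first two equations become the WMEs
\begin{equation}\label{wmeggl}
\begin{split}
\partial_T\check\psi&=\partial_X\big((\beta-\alpha)(2q\check\psi+\check\psi^2)+(\gamma_i-\beta\gamma_r)\check B\big),\\
\partial_T\check B&=\partial_X\big((c+d\gamma_r)\check B-d(2q\check\psi+\check\psi^2)\big).
\end{split}
\end{equation}
These can be hyperbolic, elliptic, or of mixed type.

\subsection{Dissipative systems with conservation laws}

We only use that \eqref{polar} has the form
\begin{equation}\label{sys}
\partial_t\Phi=D\partial_x^2\Phi+F(\partial_x\varphi,w,\partial_xw),\qquad \Phi=(\varphi,w)\in\R^n\times\R^{n'},
\end{equation}
with $F=(F_1,F_2)$ and the following properties.
\begin{itemize}
\item[(H1)] $D$ is a real matrix with $D+D^\top>0$. The function $F$ is real and entire, and $F(0)=0$.
\item[(H2)] There are an open set $\mathcal U\subset\R^n$ containing $0$ and a real-analytic map $h:\mathcal U\to\R^{n'}$ with $h(0)=0$ such that, for $u\in\mathcal U$, we have $F_2(u,h(u),0)=0$ and $\partial_wF_2(u,h(u),0)$ is invertible.
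\end{itemize}
The components of $u=\partial_x\varphi$ are conserved densities. We call $V=(u,w)$ a solution of \eqref{sys} if it comes from a classical solution $\Phi$. The WMEs and the associated approximation are
\begin{equation}\label{wme}
\partial_T\check u=\partial_Xf(\check u),\qquad f(u)=F_1(u,h(u),0),\qquad \check V=(\check u,h(\check u)).
\end{equation}

For the gGL system we have $\varphi=(\phi,b)$, $u=(\psi,B)$ and $w=r$. Here $D+D^\top=2\operatorname{diag}(1,a,1)$ and $\partial_wF_2=-2e^{2\rho+2r}$. The map $h$ is given by \eqref{slave}, and $\mathcal U$ is the set where the right-hand side of \eqref{slave} is positive. Hence (H1) and (H2) hold for all coefficients and all wave trains, and \eqref{wme} is \eqref{wmeggl}.

\subsection{The functional analytic set-up}

For $\sigma>0$ let $G_\sigma$ be the Gevrey space with norm
\[
\|u\|_{G_\sigma}^2=\int_\R e^{2\sigma|k|}(1+k^2)|\widehat u(k)|^2\,dk .
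\]
It is an algebra, with a constant independent of $\sigma$. Its elements are holomorphic for $|\Im X|<\sigma$. By Plancherel's theorem its norm is equivalent, uniformly in $\sigma$, to $\sup_{|Y|<\sigma}\|u(\cdot+iY)\|_{H^1}$. Consequently, composition with a holomorphic function vanishing at $0$ is a holomorphic map in $G_\sigma$, with the usual Lipschitz bounds, as long as the values on the strip stay in a compact subset of the domain of that function. The spaces $G^m_\sigma$, $m\ge1$, of \cite{HRS21} embed into $G_\sigma$.

\subsection{Main results and some remarks}

Our main result is as follows.

\begin{theorem}\label{thA}
Assume (H1) and (H2); for instance, let \eqref{sys} be the gGL system \eqref{polar}. For all $\sigma_0,T_0>0$ there is a $C_{wh}>0$ with the following property. Let $\check u\in C([0,T_0],G_{\sigma_0})$ be a real solution of \eqref{wme} with
\begin{equation}\label{small}
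\sup_{T\in[0,T_0]}\|\check u(\cdot,T)\|_{G_{\sigma_0}}\le C_{wh}.
\end{equation}
Then for every $m\in\N$ there are $C,\eps_0>0$ such that, for $\eps\in(0,\eps_0)$, system \eqref{sys} has a solution $V\in C^1([0,T_0/\eps],H^m)\cap C([0,T_0/\eps],H^{m+2})$ with
\begin{equation}\label{est}
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\in\R}|V(x,t)-\check V(\eps x,\eps t)|\le C\eps .
\end{equation}
\end{theorem}

Theorem \ref{thP} below is the same statement for periodic wave trains of parabolic systems without gauge symmetry. If one accepts a shorter interval, as in \cite{HRS21}, then \eqref{small} is not needed.

\begin{theorem}\label{thB}
Assume (H1) and (H2). Let $\check u\in C([0,T_0],G_{\sigma_0})$ be any solution of \eqref{wme} with values in $\mathcal U$. Then there is a $T_1\in(0,T_0]$ such that the conclusion of Theorem \ref{thA} holds with $T_1$ in place of $T_0$.
\end{theorem}

One would like to have both at once, that is, every solution of the WMEs on its whole interval. Under (H1) and (H2) this is false, even if the rate is given up. Two other natural strengthenings of Theorem \ref{thA} are false as well.

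\begin{theorem}\label{thC}
{\rm(i)} There are a polynomial system \eqref{sys} satisfying (H1) and (H2), numbers $\sigma_0,T_0,\delta_0>0$, and a solution $\check u\in C([0,T_0],G_{\sigma_0})$ along which \eqref{wme} is strictly hyperbolic, such that for all small $\eps$ every solution $V$ of \eqref{sys} on $[0,T_0/\eps]$ satisfies
\[
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\in\R}|V(x,t)-\check V(\eps x,\eps t)|>\delta_0 .
\]
{\rm(ii)} There is a polynomial system \eqref{sys} satisfying (H1) and (H2) for which $C_{wh}$ in Theorem \ref{thA} cannot be chosen independently of $T_0$. For this system Theorem \ref{thA} also fails if $G_{\sigma_0}$ is replaced by any Sobolev space $H^s$, $s\ge1$.
\end{theorem}

\begin{remark}
Let us explain the difficulty behind Theorem \ref{thA}. Analyticity makes a mode with wave number $\xi$ initially of size $e^{-\sigma_0|\xi|/\eps}$. An unstable mode then grows like $e^{T\Re\lambda(\xi)/\eps}$. So for large $T_0$ one cannot expect to succeed by prescribing the initial error. We leave the initial data free instead. We construct an approximation with residual $\mathcal O(e^{-\kappa_0/\eps})$, and we show that the linearization about it has a right inverse of norm $\mathcal O(e^{\kappa/\eps})$ with $\kappa$ as small as we like. In general there is no exponential dichotomy, since continuous spectrum crosses the imaginary axis. The substitute is Lemma \ref{key}. As in \cite{HRS21}, the theorems assert the existence of a nearby solution, and not its stability.
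\end{remark}

\begin{remark}
For the gGL system the rate in \eqref{est} is optimal whenever $\check B\not\equiv0$. Indeed, in slow variables $\partial_TB=\eps a\partial_X^2B+\partial_X(cB+de^{2\rho+2r})$. Suppose that the error is $o(\eps)$ along a sequence. Subtracting the equation for $\check B$, dividing by $\eps$, and passing to the limit in distributions gives $\partial_X^2\check B=0$, and hence $\check B=0$.
\end{remark}

\begin{remark}
The systems in Theorem \ref{thC} are not gGL systems. We do not know whether smallness can be removed from Theorem \ref{thA} for \eqref{ggl} itself. By Theorem \ref{thC}, a proof would have to use more than (H1) and (H2). Also, $C_{wh}$ comes from a compactness argument and is not explicit.
\end{remark}

The approximations are constructed in Section \ref{sec2}, and Theorems \ref{thA} and \ref{thB} are proved in Section \ref{sec3}. Section \ref{sec4} treats general periodic wave trains, and Section \ref{sec5} contains the counterexamples.
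\medskip

\noindent{\bf Notation.} Constants $C$ may change from line to line but never depend on $\eps$. The letters used for the coefficients and variables of \eqref{ggl} are reused freely from now on.

\section{Construction of approximate solutions}\label{sec2}

We treat the situations of Theorem \ref{thA} (case A) and of Theorem \ref{thB} (case B) in parallel.

\subsection{The structure of the problem}

Put $\De V=(\eps\partial_XV,\eps^2\partial_X^2V,\eps\partial_TV)$. In slow variables \eqref{sys} reads
\begin{equation}\label{abs}
\partial_Tu=\partial_X\cF(V,\De V),\qquad 0=\cG(V,\De V),
\end{equation}
where, with $D$ split into blocks,
\begin{align*}
\cF&=F_1(u,w,\eps\partial_Xw)+D_{11}\eps\partial_Xu+D_{12}\eps^2\partial_X^2w,\\
\cG&=F_2(u,w,\eps\partial_Xw)+D_{21}\eps\partial_Xu+D_{22}\eps^2\partial_X^2w-\eps\partial_Tw.
\end{align*}
In this section we only use that $\cF$ and $\cG$ are real-analytic and vanish at the origin, that $\cG(u,h(u),0)=0$, and that $\partial_w\cG(u,h(u),0)$ is invertible. In case A we allow $w$ and $\cG$ to take values in separable Hilbert spaces. This is needed in Section \ref{sec4}.

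Let $\mathcal K=\{0\}$ in case A. In case B let $\mathcal K$ be the closure of the range of $\check u$, which is a compact subset of $\mathcal U$. The implicit function theorem gives a holomorphic map $H$ on a complex neighborhood of $\mathcal K\times\{0\}$ with
\[
\cG(u,H(u,P),P)=0,\qquad H(u,0)=h(u).
\]
We set $f(u,P)=\cF(u,H(u,P),P)$, so that $f(u,0)=f(u)$.

\subsection{Analyticity in time}

We use the abstract Cauchy-Kovalevskaya theorem \cite{Ni72,Ni77} in the following form. Suppose that, for $0<\sigma'<\sigma\le\sigma_*$, the map $\cN$ is holomorphic from the ball $\|v\|_{G_\sigma}<R$ to $G_{\sigma'}$, with
\[
\|\cN(v)-\cN(\tilde v)\|_{G_{\sigma'}}\le\frac{C_*}{\sigma-\sigma'}\|v-\tilde v\|_{G_\sigma},\qquad
\|\cN(0)\|_{G_{\sigma'}}\le\frac{C_*R}{\sigma_*-\sigma'} .
\]
Then $\partial_Tv=\cN(v)$, $v(0)=0$, has a holomorphic solution with $\|v\|_{G_{\sigma_*/2}}<R$ on a disc whose radius depends only on $C_*$ and $\sigma_*$. Any solution for real $T$ that stays in this ball coincides with it.

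\begin{lemma}\label{time}
There is a $\sigma_1>0$ such that $\check u$ extends to a bounded holomorphic $G_{\sigma_1}$-valued function on $\Omega=\{T\in\C:\dist(T,[0,T_0])<\sigma_1\}$. Its values lie in a compact set near which $f(\cdot,0)$ and $H(\cdot,0)$ are holomorphic. In case A, for small $C_{wh}$, the number $\sigma_1$ is independent of $\check u$ and $C_{wh}$, and the extension is bounded by $4C_{wh}$.
\end{lemma}

\begin{proof}
Apply the above to $\cN(v)=\partial_Xf(\check u(T')+v)$ for each $T'\in[0,T_0]$. In case A take $\sigma_*=\sigma_0$ and $R=3C_{wh}$. In case B take $\sigma_*$ and $R$ so small that the values of $\check u(T')+v$ on the strip stay close to $\mathcal K$. In both cases $C_*$ is independent of $T'$. The local solutions agree with $\check u$ for real $T$ near $T'$, and so they agree with each other.
\end{proof}

\subsection{A right inverse for the linearized WMEs}

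If the WMEs are elliptic, the equations for the correctors cannot be solved forward in time on all of $[0,T_0]$. We therefore integrate each mode from the appropriate end of the interval.

In case A let $M=f'(0)$. Choose $\eta\in(0,\sigma_1/(4T_0))$ different from $|\Im c|$ for all eigenvalues $c$ of $M$, and set
\[
\varrho(T)=\tfrac12\sigma_1-\eta\Re T-K\dist(T,[0,T_0]),\qquad K=1+\eta+\|M\|,\qquad T_*=T_0 .
\]
In case B let $M=0$ and, with $K\ge1$ to be fixed below,
\[
\varrho(T)=\tfrac12\sigma_1-K|T|,\qquad T_*=\min\{T_0,\sigma_1/(4K)\}.
\]
In both cases $\varrho$ is concave and Lipschitz on $\C$. It satisfies $\varrho(T)\le\sigma_1/2-\dist(T,[0,T_0])$, and $\varrho\ge\sigma_1/4$ on $[0,T_*]$.

For $0\le s\le\sigma_1/8$ let $\Omega_s=\{\varrho>s\}$. Let $\cX_s$ be the Banach space of functions $g(X,T)$ whose Fourier transform in $X$ is holomorphic in $T\in\Omega_s$ for almost every $k$, with
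\[
\|g\|_s^2=\int_\R(1+k^2)\sup_{T\in\Omega_s}e^{2(\varrho(T)-s)|k|}|\widehat g(k,T)|^2\,dk<\infty .
\]
The norms decrease in $s$, and we have the following properties.
\begin{enumerate}
\item[(a)] $\cX_s$ is an algebra with an absolute constant. This follows from Young's inequality and $|k|\le|k-k'|+|k'|$.
\item[(b)] Bounded holomorphic $G_{\sigma_1}$-valued functions on $\Omega$ embed into $\cX_0$, with a constant independent of $K$. Indeed, by the mean value property $\sup_{\Omega_0}|\widehat g(k,\cdot)|^2\le C\int_\Omega|\widehat g(k,\cdot)|^2$.
\item[(c)] $\|\partial_Xg\|_{s+\tau}+\|\partial_Tg\|_{s+\tau}\le C\tau^{-1}\|g\|_s$. For $\partial_T$ use Cauchy's estimate on the disc of radius $\tau/\mathrm{Lip}(\varrho)$ about $T\in\Omega_{s+\tau}$, on which $\varrho\ge\varrho(T)-\tau$.
\end{enumerate}

\begin{lemma}\label{S}
There is a linear operator $S$, bounded on $\cX_s$ uniformly in $s$ and preserving real functions, such that $(\partial_T-M\partial_X)Sg=\partial_Xg$. In case B its norm is at most $1/K$.
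\end{lemma}

\begin{proof}
In case B put $Sg=\int_0^T\partial_Xg\,dT'$ and use $\int_0^\infty|k|e^{-K|k|y}dy=1/K$.

In case A fix an eigenvalue $c$ of $M$, with spectral projection $\Pi_c$, and a sign $\varsigma=\operatorname{sgn}k$. The function $p(T)=\varrho(T)+\Re(i\varsigma cT)$ is concave. On $[0,T_0]$ it is affine, with slope $-\eta-\varsigma\Im c\neq0$. Let $T_{c,\varsigma}\in\{0,T_0\}$ be the endpoint where it is larger. If $T^\flat$ is the point of $[0,T_0]$ nearest to $T$, then $p(T)-p(T^\flat)\le-|T-T^\flat|$ by the choice of $K$. Hence $p(T)-p(T_{c,\varsigma})\le-\eta_1|T-T_{c,\varsigma}|$ for some $\eta_1>0$. By concavity,
\[
p(T)-p(T')\le-\eta_1|T-T'|\qquad\text{for $T'$ on the segment from $T_{c,\varsigma}$ to $T$.}
\]
For $T\in\Omega_s$ this segment lies in $\Omega_s$. We define
\[
\widehat{Sg}(k,T)=\sum_c\int_{T_{c,\varsigma}}^Tik\,e^{ikM(T-T')}\Pi_c\,\widehat g(k,T')\,dT' .
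\]
The weighted supremum of $\widehat{Sg}(k,\cdot)$ is at most that of $\widehat g(k,\cdot)$ multiplied by
\[
C\int_0^\infty|k|(1+|k|y)^ne^{-\eta_1|k|y}\,dy,
\]
which does not depend on $k$. Real functions are preserved because $T_{\bar c,-\varsigma}=T_{c,\varsigma}$.
\end{proof}

\subsection{Exponentially accurate approximations}

We perform $\mathcal O(1/\eps)$ iteration steps, each of which costs $\mathcal O(\eps)$ of analyticity. This device goes back to Neishtadt's work on averaging \cite{Ne84}.

\begin{theorem}\label{approx}
Let $\sigma_2=\sigma_1/8$, and in case A let $C_{wh}$ be small. There is a $\kappa_0>0$ such that for small $\eps$ there are smooth real functions $V^\eps=(u^\eps,w^\eps)$, $e_1$, $e_2$ on $\R\times[0,T_*]$ with
\begin{equation}\label{res}
\partial_Tu^\eps=\partial_X\big(\cF(V^\eps,\De V^\eps)+e_1\big),\qquad \cG(V^\eps,\De V^\eps)=e_2 .
\end{equation}
They are continuous in $T$ with values in $G_{\sigma_2}$, and uniformly in $T$,
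\[
\|V^\eps-\check V\|_{G_{\sigma_2}}+\|\De V^\eps\|_{G_{\sigma_2}}\le C\eps,\qquad
\|(e_1,e_2)\|_{G_{\sigma_2}}\le Ce^{-\kappa_0/\eps}.
\]
In case A, $\kappa_0$ is independent of $\check u$ and does not change when $C_{wh}$ is decreased.
\end{theorem}

\begin{proof}
By Lemma \ref{time} and (b) we have $\check V\in\cX_0$. For $\|u-\check u\|_s\le R$ and $\|P\|_s\le R$ define
\[
g(u,P)=f(u,P)-f(\check u,0)-M(u-\check u),\qquad
\mathcal T(V,P)=\big(\check u+Sg(u,P),\,H(u,P)\big).
\]
We claim that $g$ and $H$ are Lipschitz into $\cX_s$, with a constant $C_0\ge1$ independent of $s$, and that the Lipschitz constant of $Sg$ with respect to $u$ can be made at most $1/8$.

In case A take $R=C_{wh}$ and expand in power series at the origin. By (a) the first claim holds. The Lipschitz constant of $g$ in $u$ is $\mathcal O(C_{wh})$, since $M=f'(0)$. This gives the second claim for small $C_{wh}$.

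In case B write $f(\check u+v,P)=\sum_\iota f_\iota(\check u)(v,P)^\iota$, with multi-indices $\iota$, and similarly for $H$. Cauchy's estimates, Lemma \ref{time} and (b) give $|f_\iota(0)|+\|f_\iota(\check u)-f_\iota(0)\|_0\le C^{1+|\iota|}$ with $C$ independent of $K$. So the first claim holds with $R$ and $C_0$ independent of $K$, and we fix $K=8C_0$.

In the norm $|V|_s=\|u\|_s+(8C_0)^{-1}\|w\|_s$ we therefore have
\begin{equation}\label{lip}
|\mathcal T(V,P)-\mathcal T(\tilde V,\tilde P)|_s\le\tfrac14|V-\tilde V|_s+C_1\|P-\tilde P\|_s,\qquad \mathcal T(\check V,0)=\check V .
\end{equation}
For $\mu\in(0,1]$ let $N=\lfloor\mu/\eps\rfloor$ and $s_j=(1+j/N)\sigma_1/16$, $0\le j\le N$. Since $\eps N\le\mu$, property (c) gives $\|\De V\|_{s_j}\le C_2\mu|V|_{s_{j-1}}$. We fix $\mu$ with $C_1C_2\mu\le1/4$ and iterate
\[
V_0=\check V,\qquad V_{j+1}=\mathcal T(V_j,\De V_j)\in\cX_{s_j}.
\]
By (c) we have $\|\De V_0\|_{s_0}\le C\eps$. Induction with \eqref{lip} yields, for $j\le N$,
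\[
|V_{j+1}-V_j|_{s_j}\le C\eps2^{-j},\qquad |V_j-\check V|_{s_j}+\|\De V_j\|_{s_j}\le C\eps .
\]
The second bound follows by summing the first, and it keeps the iterates in the domain of $\mathcal T$ for small $\eps$.

Set $V^\eps=V_N$ and $g_j=g(u_j,\De V_j)$. From $u_N=\check u+Sg_{N-1}$ and \eqref{wme} we get
\[
\partial_Tu_N=\partial_X\big(\cF(u_N,w_{N+1},\De V_N)+g_{N-1}-g_N\big),\qquad \cG(u_N,w_{N+1},\De V_N)=0 .
\]
Both $g_N-g_{N-1}$ and $w_{N+1}-w_N$ are $\mathcal O(2^{-N})$ in $\cX_{\sigma_1/8}$, and $\varrho-\sigma_1/8\ge\sigma_2$ on $[0,T_*]$. This proves the theorem with $\kappa_0=\mu\log2$. In case A the constants $C_0,C_1,C_2$ are uniform for small $C_{wh}$.
\end{proof}

\section{Exact solutions and error estimates}\label{sec3}

We return to the variables $(x,t)$ and correct the approximation to an exact solution.

\subsection{The linear problem}

Let $L_0=D\partial_x^2+b_1(x)\partial_x+b_0(x)$, where $D+D^\top>0$ and the $b_j$ are smooth, real, $2\pi$-periodic matrices. Constant $b_j$ suffice for Theorem \ref{thA}. Nothing is assumed about the spectrum of $L_0$. On $\R\times I$, with $I=(-1,T_0/\eps)$, consider
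\[
\mathcal P=\partial_t-L_0-Q,\qquad Q=\sum_{j=0}^2q_j(x,t)\partial_x^j,
\]
where the $q_j$ are real matrices, measurable in $t$. With $\vartheta(\xi)=\dist(\xi,\Z)$ we measure the perturbation by
\[
[Q]_\sigma=\sum_{j=0}^2\sup_{t\in I}\int_\R(1+|\xi|)^2e^{\sigma\vartheta(\xi)/\eps}|\widehat q_j(\xi,t)|\,d\xi .
\]
We write $\mathcal P^*$ for the formal adjoint and $\|\cdot\|$ for the norm of $L^2(\R\times I)$. The next lemma is the heart of the paper.

\begin{lemma}\label{key}
For all $\sigma,T_0,\kappa>0$ there are $\delta,\eps_0>0$ such that $\eps<\eps_0$ and $[Q]_\sigma\le\delta$ imply
\begin{equation}\label{lower}
\|\chi\|\le e^{\kappa/\eps}\|\mathcal P^*\chi\|\qquad\text{for all }\chi\in C_c^\infty(\R\times I).
\end{equation}
\end{lemma}

The proof is in the spirit of Carleman estimates and logarithmic convexity \cite{Ho63,AN67}. It uses convexity with respect to two weights at once, one in time and one in frequency. In this way no information on the multiplicity of eigenvalues is needed.

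\begin{proof}
Suppose the lemma is false. Then there are sequences $\eps\to0$, $Q$ with $[Q]_\sigma\to0$, and $\chi$ with $\|\chi\|=1$ and $\|\mathcal P^*\chi\|\le e^{-\kappa/\eps}$. We suppress the index. Let $\mathcal R=\{|\gamma|<\gamma_0,\ |\nu|<\nu_0\}$, where $\nu_0\le\sigma$ and $\gamma_0T_0+\nu_0\le\kappa/4$. Let $E_\nu$ be the Fourier multiplier in $x$ with symbol $e^{\nu\vartheta(\xi)/\eps}$, and put
\[
\chi^{\gamma,\nu}=e^{\gamma t}E_\nu\chi,\qquad \Gamma_\eps(\gamma,\nu)=\eps\log\|\chi^{\gamma,\nu}\|,\qquad(\gamma,\nu)\in\mathcal R .
\]
By Plancherel's theorem and H\"older's inequality $\Gamma_\eps$ is convex. Moreover $\Gamma_\eps(0,0)=0$, $|\partial_\gamma\Gamma_\eps|\le T_0$ and $0\le\partial_\nu\Gamma_\eps\le1/2$. Along a subsequence $\Gamma_\eps$ converges uniformly to a convex function $\Gamma$.

\emph{Step 1: the weighted functions almost solve the unperturbed equation.}
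Since $\vartheta$ is $1$-periodic, $E_\nu$ commutes with $L_0^*$. With $\mathcal A_\gamma=-\partial_t+\gamma-L_0^*$ we thus have
\[
\mathcal A_\gamma\chi^{\gamma,\nu}=e^{\gamma t}E_\nu\mathcal P^*\chi+E_\nu Q^*E_{-\nu}\chi^{\gamma,\nu}.
\]
The operator $e^{\gamma t}E_\nu$ and its inverse have norm at most $e^{\kappa/(4\eps)}$. So the first term has norm at most $e^{-\kappa/(2\eps)}\|\chi^{\gamma,\nu}\|$. By $|\vartheta(\xi)-\vartheta(\xi')|\le\vartheta(\xi-\xi')$ and Young's inequality, the second term has norm at most $C[Q]_\sigma\|\chi^{\gamma,\nu}\|_{L^2(I,H^2)}$.

The function $\chi^{\gamma,\nu}$ has compact support in $t$, and $|(i\tau+\xi^2D^\top)v|\ge C^{-1}\xi^2|v|$ for real $\tau,\xi$. Fourier transform in $(x,t)$ and interpolation give
\[
\|\chi^{\gamma,\nu}\|_{L^2(I,H^2)}\le C\big(\|\mathcal A_\gamma\chi^{\gamma,\nu}\|+\|\chi^{\gamma,\nu}\|\big).
\]
As $[Q]_\sigma\to0$, we conclude that
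\begin{equation}\label{quasi}
\|\mathcal A_\gamma\chi^{\gamma,\nu}\|=o(1)\,\|\chi^{\gamma,\nu}\|\qquad\text{for all }(\gamma,\nu)\in\mathcal R .
\end{equation}

\emph{Step 2: an equation for $\Gamma$.}
Let $L(\ell)=e^{-i\ell x}L_0e^{i\ell x}$ act on $L^2(\R/2\pi\Z)$, and let
\[
\Sigma=\{(\gamma,\ell)\in\R^2: L(\ell)\text{ has an eigenvalue with real part }\gamma\}.
\]
Since $L_0$ is real, $\Sigma$ is symmetric under $\ell\mapsto-\ell$. We claim that
\begin{equation}\label{hj}
(\gamma,\partial_\nu\Gamma(\gamma,\nu))\in\Sigma\qquad\text{wherever $\Gamma$ is differentiable.}
\end{equation}
Fix such a point and let $\ell_*=\partial_\nu\Gamma(\gamma,\nu)$. Write $\xi=j+\ell$ with $j\in\Z$ and $|\ell|\le1/2$, so that $\vartheta(\xi)=|\ell|$. Let $\pi_\eps$ be the probability measure proportional to $|\widehat{\chi^{\gamma,\nu}}(\xi,t)|^2d\xi\,dt$. For small $y\in\R$,
\[
\int e^{2y(|\ell|-\ell_*)/\eps}\,d\pi_\eps=\exp\Big(\frac2\eps\big(\Gamma_\eps(\gamma,\nu+y)-\Gamma_\eps(\gamma,\nu)-y\ell_*\big)\Big).
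\]
Given $\zeta>0$, fix $y_0>0$ with $\Gamma(\gamma,\nu\pm y_0)-\Gamma(\gamma,\nu)\mp y_0\ell_*<\zeta y_0/2$. Chebyshev's inequality with $y=\pm y_0$ gives, for small $\eps$,
\begin{equation}\label{conc}
\pi_\eps\big\{\big||\ell|-\ell_*\big|>\zeta\big\}\le2e^{-\zeta y_0/\eps}.
\end{equation}

Suppose that $(\gamma,\ell_*)\notin\Sigma$. Then for some $\zeta>0$ the operators $\gamma-i\tau-L(\ell)^*$ have uniformly bounded inverses for $\tau\in\R$ and $||\ell|-\ell_*|\le\zeta$. For large $|\tau|$ this holds because the numerical ranges lie in a fixed sector. For bounded $\tau$ it holds by continuity of the resolvent. The Bloch transform in $x$ and the Fourier transform in $t$ turn $\mathcal A_\gamma$ into this family of operators. So \eqref{conc} implies $\|\mathcal A_\gamma\chi^{\gamma,\nu}\|\ge C^{-1}\|\chi^{\gamma,\nu}\|$, contrary to \eqref{quasi}. This proves \eqref{hj}.

\emph{Step 3: no convex function satisfies \eqref{hj}.}
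The $L(\ell)$ form a holomorphic family of type (A) with compact resolvent. Hence, for $\ell$ near $\ell_0$, the eigenvalues near a given eigenvalue of $L(\ell_0)$ are those of a holomorphic matrix \cite[Chapter VII]{Ka95}. On each side of $\ell_0$ they are given by finitely many analytic functions. It follows that $\Sigma$ is covered by countably many graphs $\gamma=g_i(\ell)$, where each $g_i$ is $C^1$ on an open interval. The countably many exceptional points are covered by constant functions.

By \eqref{hj}, for some $i$ the set $\mathcal R_i$ where $\gamma=g_i(\partial_\nu\Gamma(\gamma,\nu))$ has positive measure. By Alexandrov's theorem \cite[Theorem 13.51]{RW98}, at almost every point $\nabla\Gamma$ is differentiable relative to its domain, and its derivative is symmetric and positive semidefinite. Choose such a point in $\mathcal R_i$ which is also a density point of $\mathcal R_i$. There we may differentiate the identity defining $\mathcal R_i$ and obtain
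\[
1=g_i'\,\partial_\gamma\partial_\nu\Gamma,\qquad 0=g_i'\,\partial_\nu^2\Gamma .
\]
Thus $\partial_\nu^2\Gamma=0$ and $\partial_\gamma\partial_\nu\Gamma\ne0$. The Hessian of $\Gamma$ has negative determinant, which is a contradiction.
\end{proof}

By duality we obtain a right inverse. Let $\mathcal Y^l=C([0,T_0/\eps],H^l)$.

\begin{corollary}\label{inverse}
Let $l\ge1$ and assume \eqref{lower}. Assume that, uniformly in $\eps$, the symmetric part of $D+q_2$ is positive definite and the $q_j$ are bounded together with their $x$-derivatives up to order $l+2$. Then there is a real linear operator $\mathcal S:\mathcal Y^l\to\mathcal Y^{l+1}$ with $\mathcal P\mathcal Sg=g$ and $\|\mathcal S\|\le C\eps^{-1/2}e^{\kappa/\eps}$.
\end{corollary}

\begin{proof}
Extend $g$ by zero to $t<0$. By \eqref{lower} the functional $\mathcal P^*\chi\mapsto(\chi,g)$ is well defined and has norm at most $e^{\kappa/\eps}\|g\|$. It is represented by a unique $Z$ in the $L^2$-closure of $\mathcal P^*C_c^\infty$. Then $Z$ depends linearly on $g$, it solves $\mathcal PZ=g$ in distributions, and $\|Z\|\le e^{\kappa/\eps}\|g\|$.

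It remains to apply parabolic regularity. Choose $-1=t_0<t_1<\dots<t_{l+2}=0$ and let $I_j=(t_j,T_0/\eps)$. Multiply $Z$ by a cut-off in time which vanishes near $t_j$ and equals $1$ on $I_{j+1}$. The product solves a forward Cauchy problem with zero data, and by uniqueness it is the energy solution. The energy identity for its $x$-derivatives up to order $j$ gives
\[
\|Z\|_{C(\overline{I_{j+1}},H^j)}+\|Z\|_{L^2(I_{j+1},H^{j+1})}\le C\big(\|Z\|_{L^2(I_j,H^j)}+\|g\|_{L^2(I,H^l)}\big),\qquad 0\le j\le l+1 .
\]
The lower order terms are kept on the right-hand side, so that $C$ does not depend on the length of $I$. We iterate this estimate and use $\|g\|_{L^2(I,H^l)}\le C\eps^{-1/2}\|g\|_{\mathcal Y^l}$.
\end{proof}

\subsection{The equations for the error}

Let $V^\eps$ be given by Theorem \ref{approx}, and let $l=m+2$. By \eqref{res} there is a function $\varphi^\eps(x,t)$ with $\partial_x\varphi^\eps=u^\eps$ and $\partial_t\varphi^\eps=\cF+e_1$, where the right-hand sides are evaluated at $(\eps x,\eps t)$. The residual of $\Phi^\eps=(\varphi^\eps,w^\eps(\eps x,\eps t))$ in \eqref{sys} is $\Res=(-e_1,e_2)(\eps x,\eps t)$. Hence $\Phi=\Phi^\eps+Z$ solves \eqref{sys} if
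\begin{equation}\label{err}
\mathcal PZ=\Res+\cN(Z).
\end{equation}
Here $L_0$ is the linearization of \eqref{sys} at $0$. The coefficients $q_0,q_1$ consist of the entries of $F'(u^\eps,w^\eps,\eps\partial_Xw^\eps)-F'(0)$, extended by zero to $t<0$, and $q_2=0$. The term $\cN$ is the quadratic Taylor remainder of $F$. Since $H^l$ is an algebra, we have
\begin{equation}\label{nl}
\begin{split}
\|\Res\|_{\mathcal Y^l}&\le C\eps^{-1/2}e^{-\kappa_0/\eps},\\
\|\cN(Z)-\cN(\tilde Z)\|_{\mathcal Y^l}&\le C\big(\|Z\|_{\mathcal Y^{l+1}}+\|\tilde Z\|_{\mathcal Y^{l+1}}\big)\|Z-\tilde Z\|_{\mathcal Y^{l+1}}
\end{split}
\end{equation}
on the unit ball of $\mathcal Y^{l+1}$, and $\cN(0)=0$.

\subsection{The final estimates}\label{final}

\begin{proof}[Proof of Theorem \ref{thA}]
Put $\kappa=\kappa_0/4$ and $\sigma=\sigma_2/2$. These numbers do not change when $C_{wh}$ is decreased. A coefficient of $Q$ has the form $c(\eps x,\eps t)$ with $\|c\|_{G_{\sigma_2}}\le C(C_{wh}+\eps)$. Since $\vartheta(\eps k)\le\eps|k|$, its contribution to $[Q]_\sigma$ is at most
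\[
\sup_T\int_\R(1+|k|)^2e^{\sigma|k|}|\widehat c(k,T)|\,dk\le C(C_{wh}+\eps).
\]
So Lemma \ref{key} gives \eqref{lower} for small $C_{wh}$ and $\eps$, and Corollary \ref{inverse} applies.

Consider $Z\mapsto\mathcal S(\Res+\cN(Z))$ on the ball of radius $e^{-\kappa_0/(2\eps)}$ in $\mathcal Y^{l+1}$. By \eqref{nl} the image of $0$ has norm at most $C\eps^{-1}e^{-3\kappa_0/(4\eps)}$, and the Lipschitz constant is at most $C\eps^{-1/2}e^{-\kappa_0/(4\eps)}$. For small $\eps$ this is a contraction of the ball. Its fixed point solves \eqref{err}, and so we have a solution of \eqref{sys} with
\begin{equation}\label{expclose}
\sup_{t\in[0,T_0/\eps]}\|\Phi(t)-\Phi^\eps(t)\|_{H^{m+3}}\le e^{-\kappa_0/(2\eps)}.
\end{equation}
Equation \eqref{err} shows that $\partial_tZ\in\mathcal Y^{m+1}$, which gives the regularity of $V$. Estimate \eqref{est} follows from \eqref{expclose} and Theorem \ref{approx}.
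\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Now $Q$ is not small. On a short interval, however, an exponentially small residual beats the Gr\"onwall factor, as in \cite{Ge93}. Replace $T_0$ by $T_1\le T_*$. Since $q_2=0$ and $q_0,q_1$ are uniformly bounded, the $L^2$ energy estimate for $\mathcal P^*$, backward in time, gives $\|\chi\|\le e^{C_3(1+T_1/\eps)}\|\mathcal P^*\chi\|$. If $C_3T_1<\kappa_0/4$, then \eqref{lower} holds with $\kappa=\kappa_0/4$ for small $\eps$. We conclude as before.
\end{proof}

\begin{remark}
Estimate \eqref{expclose} includes the potentials $\varphi$. For the gGL system it therefore controls the phase. The solution $(A,B)$ is exponentially close to the improved approximation built from $\Phi^\eps$, uniformly in $x\in\R$ and without a time-dependent phase shift. Compare \cite[Remark 1.5]{HRS21}.
\end{remark}

\section{Wave trains without gauge symmetry}\label{sec4}

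Consider the parabolic system
\begin{equation}\label{gen}
\partial_tv=D\partial_x^2v+N(v,\partial_xv),\qquad v(x,t)\in\R^d,
\end{equation}
with $D+D^\top>0$ and $N$ real and entire. Let $\Pi$ be the projection onto the first $n-1\ge0$ components. We assume that these are conserved, that is, $\Pi N(v,\partial_xv)=\partial_xJ(v)$ with $J$ entire.

Let $p(x-\omega_*t)$ be a nonconstant periodic wave train. After rescaling $x$, its period is $2\pi$. The linearization in the comoving frame is
\[
L_0=D\partial_\theta^2+\omega_*\partial_\theta+\partial_1N(p,p')+\partial_2N(p,p')\partial_\theta .
\]
We impose only the following nondegeneracy condition.
\begin{itemize}
\item[(H3)] On $L^2(\R/2\pi\Z)$ the eigenvalue $0$ of $L_0$ has algebraic multiplicity $n$.
\end{itemize}
Let $\langle\cdot\rangle$ be the mean over a period. As shown below, (H3) yields an analytic family of wave trains $p(kx-\omega(u)t;u)$. It is parametrized by small $u=(k-1,\bar v)$, where $\bar v=\langle\Pi(p(\cdot;u)-p)\rangle$. The WMEs are
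\begin{equation}\label{wmegen}
\partial_Tk=-\partial_X\omega(u),\qquad\partial_T\bar v=\partial_X\langle J(p(\cdot;u))\rangle .
\end{equation}

\begin{theorem}\label{thP}
Assume (H3). For all $\sigma_0,T_0>0$ there is a $C_{wh}>0$ with the following property. Let $\check u\in C([0,T_0],G_{\sigma_0})$ be a real solution of \eqref{wmegen} satisfying \eqref{small}, with wave number $\check k$. Then for small $\eps$ there are a solution $v$ of \eqref{gen} and a phase $\Theta$ on $\R\times[0,T_0/\eps]$ such that
\[
|v-p(\Theta;\check u)|+|\partial_x\Theta-\check k|+|\partial_t\Theta+\omega(\check u)|\le C\eps
\]
everywhere, with $\check u$ and $\check k$ evaluated at $(\eps x,\eps t)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to \eqref{abs}.}
Let $v=W(\Theta,\eps x,\eps t)$, where $W$ is $2\pi$-periodic in its first argument $\theta$, and where $\partial_x\Theta=k$, $\partial_t\Theta=-\omega$. This solves \eqref{gen} if
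\[
\cE:=D(k\partial_\theta+\eps\partial_X)^2W+N\big(W,(k\partial_\theta+\eps\partial_X)W\big)+\omega\partial_\theta W-\eps\partial_TW
\]
vanishes. The conservation laws give
\begin{equation}\label{mean}
\langle\Pi\cE\rangle=\eps\big(\partial_X\langle J(W)+\eps\Pi D\partial_XW\rangle-\partial_T\langle\Pi W\rangle\big).
\end{equation}
Write $W=p+\bar v+\widetilde W$, with $\widetilde W\in H^{12}_{per}$, $\langle\Pi\widetilde W\rangle=0$ and $\langle\widetilde W\cdot p'\rangle=0$. Put $w=(\widetilde W,\omega-\omega_*)$ and
\[
\cF=\big(\omega_*-\omega,\ \langle J(W)-J(p)+\eps\Pi D\partial_XW\rangle\big),\qquad \cG=\cE-\langle\Pi\cE\rangle .
\]
These are analytic functions of $(V,\De V)$ which vanish at $0$. The map $\cG$ takes values in $\{g\in H^{10}_{per}:\langle\Pi g\rangle=0\}$.

The range of $L_0$ lies in the subspace $\{\langle\Pi g\rangle=0\}$, which has codimension $n-1$. By (H3), $0$ is therefore an algebraically simple eigenvalue of the restriction of $L_0$ to this subspace, with eigenfunction $p'$. Hence $\partial_w\cG(0):(\widetilde W,\tilde\omega)\mapsto L_0\widetilde W+\tilde\omega p'$ is an isomorphism. The implicit function theorem gives $w=h(u)$. By \eqref{mean} with $\eps=0$ this is the announced family of wave trains. We are in case A of Section \ref{sec2}.

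\emph{Step 2: the approximation.}
Theorem \ref{approx} provides $k$, $\omega$, $W$ and errors $e_1=(e_{11},e_{12})$ and $e_2$. Put $\omega^\eps=\omega-e_{11}$. Then $\partial_Tk=-\partial_X\omega^\eps$, so there is a phase $\Theta$ with $\partial_x\Theta=k$ and $\partial_t\Theta=-\omega^\eps$. By \eqref{mean}, the residual of $v^\eps=W(\Theta,\eps x,\eps t)$ is
\[
e_2-\eps\partial_Xe_{12}-e_{11}\partial_\theta W,
\]
evaluated at $\theta=\Theta$. This expression is $\mathcal O(e^{-\kappa_0/\eps})$ in $G_{\sigma_2/2}$ with values in $H^{10}_{per}$.

\emph{Step 3: the error.}
We use $y=\Theta(x,t)$ as spatial variable and set $v=v^\eps+Z(y,t)$. Then $Z$ has to solve \eqref{err} with
\[
L_0+Q=k^2D\partial_y^2+\big(\omega^\eps+\eps(\partial_Xk)D+k\,\partial_2N\big)\partial_y+\partial_1N,
\]
where the derivatives of $N$ are evaluated at $(v^\eps,\partial_xv^\eps)$. The coefficients of $Q$ have the form $c(y,X,T)$, with $c$ of size $\mathcal O(C_{wh}+\eps)$ in $G_{\sigma_2/2}$ with values in $H^{10}_{per}$.

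It remains to express $X$ through $Y=\eps y$. The map $X\mapsto Y$ is real on $\R$ and has derivative $k$. We may assume that $|k-1|\le1/2$ for $|\Im X|<\sigma_2/2$. Then this map is injective on that strip, and its image contains the strip $|\Im Y|<\sigma_2/4$. By a change of variables, the integral of $\|c\|^2+\|\partial_Yc\|^2$ over the smaller strip is at most $C\|c\|^2_{G_{\sigma_2/2}}$. By Plancherel's theorem this integral controls the norm of $G_{\sigma_2/8}$ in the variable $Y$. The same applies to the residual.

Thus each coefficient of $Q$ is a series $\sum_jc_j(\eps y,\eps t)e^{ijy}$. Since $\vartheta(j+\eps\xi)\le\eps|\xi|$, its contribution to $[Q]_{\sigma_2/16}$ is at most
\[
C\sup_T\sum_j(1+|j|)^2\|c_j\|_{G_{\sigma_2/8}}\le C(C_{wh}+\eps).
\]
The same expansion bounds the $y$-derivatives of the coefficients up to order five and gives \eqref{nl} with $l=3$. Lemma \ref{key}, Corollary \ref{inverse} and the contraction argument of Section \ref{final} yield an exponentially small solution $Z$. The estimate follows from Theorem \ref{approx}.
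\end{proof}

\section{Counterexamples}\label{sec5}

In this section we prove Theorem \ref{thC}. We translate time so that the intervals are centered at $T=0$.

\subsection{Smallness cannot be removed}

The mechanism is the maximal delay in a slow passage through a Hopf bifurcation, see \cite{Sh73,Ne87} for ODEs and \cite{GKV20} for a forced Ginzburg-Landau equation. Here the slow variables are not prescribed. We must exclude that some small change of them cancels the effect.

For $\omega\in(0,1/8)$, $u_\pm=\partial_x\varphi_\pm$ and $z\in\C^2\cong\R^4$ consider
\begin{equation}\label{ex}
\begin{split}
\partial_t\varphi_\pm&=\partial_x^2\varphi_\pm+u_\pm^2\pm u_\pm,\\
\partial_tz&=\partial_x^2z+2(u_++u_-)\partial_xz+(i\omega+2u_+u_--u_++u_-)z+\begin{pmatrix}1\\u_--u_+\end{pmatrix}.
\end{split}
\end{equation}
The coefficient of $z$ has imaginary part $\omega\neq0$. Hence (H1) and (H2) hold with $w=z-(i/\omega,0)^\top$ and $\mathcal U=\R^2$. The WMEs $\partial_T\check u_\pm=\partial_X(\check u_\pm^2\pm\check u_\pm)$ do not involve $\omega$.

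We take $\check u_\pm=\partial_XS_\pm$, where $\partial_TS_\pm=\check u_\pm^2\pm\check u_\pm$ and $S_\pm(X,0)=(e^{-X^2}-1)/4$. For small $r>0$ the Cauchy-Kovalevskaya theorem gives $\check u\in C([-2r,2r],G_1)$. We have $|\check u_\pm|<1/2$, so that the characteristic speeds have opposite signs. On the characteristic $X\pm T=0$ both $\check u_\pm$ and $S_\pm$ vanish. Since $\partial_X^2S_\pm(0,0)=-1/2$, we may decrease $r$ so that
\begin{equation}\label{concave}
S_\pm\le-\tfrac18(X\pm T)^2\qquad\text{for }|X|,|T|\le r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thC}(i)]
Suppose that for a sequence $\eps\to0$ there are solutions within distance $\delta_0=\omega$ of $\check V$ for $|T|\le2r$. We show that this is impossible if $\omega$ is small. In this proof $C$ is also independent of $\omega$, and $\eps$ is small depending on $\omega$. For $|T|\le r$ both $z$ and, by interior parabolic estimates, $\partial_xz$ are bounded independently of $\eps$.

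\emph{Step 1: linearization.}
Normalize $\varphi_\pm(0,0)=0$ and let $E=\eps\varphi_\pm-S_\pm$. Then $|\partial_XE|\le\omega$. Integrating the first equation in \eqref{ex} gives $\frac d{dT}\int_{-r}^rE\,dX=\mathcal O(\eps+\omega)$. Hence
\begin{equation}\label{E}
|\eps\varphi_\pm-S_\pm|\le C\omega\qquad\text{for }|X|,|T|\le r .
\end{equation}
The Cole-Hopf transforms $\theta_\pm=e^{\varphi_\pm}$ solve $\partial_t\theta_\pm=\partial_x^2\theta_\pm\pm\partial_x\theta_\pm$, and a direct computation gives
\begin{equation}\label{y}
(\partial_t-\partial_x^2-i\omega)(\theta_+\theta_-z)=\theta_+\theta_-\,(1,\,u_--u_+)^\top .
\end{equation}

\emph{Step 2: two closed forms with exact product.}
For $\nu_+\in\C$ with $|\nu_+|\le2\omega$ put
\[
\nu_-=\frac{\nu_+-i\omega}{1+2\nu_+},\qquad \nu=\nu_++\nu_-,\qquad e_\pm=e^{-\nu_\pm x-(\nu_\pm^2\pm\nu_\pm)t}.
\]
Then $|\nu_-|\le6\omega$ and $e_+e_-=e^{-\nu x-(\nu^2+i\omega)t}$. By the equations for $\theta_\pm$ the forms
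\[
\mathfrak a_\pm=\theta_\pm e_\pm\big(dx+(u_\pm+\nu_\pm\pm1)\,dt\big)
\]
are closed. Let $y=\theta_+\theta_-\big(z_2+(\nu_--\nu_+-2)z_1\big)$. By \eqref{y},
\[
\mathfrak a_+\wedge\mathfrak a_-=e_+e_-\,(\partial_t-\partial_x^2-i\omega)y\;dx\wedge dt=d\mathfrak b,\qquad
\mathfrak b=-e_+e_-\big(y\,dx+(\partial_xy+\nu y)\,dt\big).
\]

Let $\Delta$ be the square $|X\pm T|\le r$. Write $\mathfrak a_+=dg$, with $g=0$ at the left vertex of $\Delta$. Stokes' theorem gives
\begin{equation}\label{stokes}
\oint_{\partial\Delta}g\,\mathfrak a_-=\oint_{\partial\Delta}\mathfrak b .
\end{equation}
The integral of $\mathfrak a_\pm$ along any path from the left to the right vertex equals
\[
I_\pm=\int_{-r/\eps}^{r/\eps}\theta_\pm(x,0)e^{-\nu_\pm x}\,dx .
\]
By \eqref{concave} and \eqref{E} we have $|\theta_\pm e_\pm|\le e^{(C\omega-(X\pm T)^2/8)/\eps}$ on $\Delta$. Call a quantity negligible if it is bounded by $e^{(C\omega-r^2/8)/\eps}$. Then $\mathfrak a_\pm$ is negligible on the two sides $|X\pm T|=r$, and $\mathfrak b$ is negligible on all four sides. Up to negligible terms, $g=0$ on the side $X+T=-r$ and $g=I_+$ on the side $X+T=r$, and the integral of $\mathfrak a_-$ over the latter side is $-I_-$. Thus \eqref{stokes} gives
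\begin{equation}\label{prod}
|I_+I_-|\le e^{(C\omega-r^2/8)/\eps}\qquad\text{for }|\nu_+|\le2\omega .
\end{equation}

\emph{Step 3: the product cannot be that small.}
Both $I_\pm$ are holomorphic in $\nu_+$ and bounded by $e^{C\omega/\eps}$. Since $\theta_\pm(x,0)\ge e^{-|x|}$, we have $I_+\ge1$ at $\nu_+=0$, and $I_-\ge1$ at $\nu_+=i\omega$. So the functions $U_\pm=C\omega-\eps\log|I_\pm|$ are nonnegative and superharmonic on the disc $|\nu_+|\le2\omega$. Each of them is at most $C\omega$ at a point with $|\nu_+|\le\omega$. At such points the Poisson kernel is at least $1/3$. Hence the mean of $U_\pm$ over the circle $|\nu_+|=2\omega$ is at most $3C\omega$.

On the other hand, \eqref{prod} gives $U_++U_-\ge r^2/8-C\omega$. Therefore $r^2\le C\omega$, which is false for small $\omega$.
\end{proof}

\subsection{The role of analyticity and of the length of the interval}

The second example contains an operator of Mizohata type \cite{Mi62}. We use H\"ormander's test for nonsolvability \cite[Chapter VI]{Ho63}. For real $u,v$ and complex $z$ consider
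\[
\partial_tu=\partial_x^2u+\partial_xu,\qquad\partial_tv=\partial_x^2v,\qquad\partial_tz=\partial_x^2z+\partial_x^2v+i\partial_x(uz).
\]
In terms of potentials this is a system \eqref{sys} with $n=4$ and $n'=0$, and (H1) and (H2) hold. For arbitrary profiles, $(\check u(X+T),\check v(X),0)$ is a global solution of the WMEs whose norms are constant in time.

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
Take $\check u(Y)=\delta\,(Y/\Lambda)e^{-(Y/\Lambda)^2}$, with $0<\delta\le1/2$ and $T_0=2\Lambda$. Let $\mathcal B$ be $G_{\sigma_0}$ or $H^s$. Suppose that \eqref{est} holds on $|T|\le\Lambda$ for all small real $\check v\in\mathcal B$.

A weak-$*$ limit $z_1\in L^\infty$ of $z/\eps$ then solves $\partial_Tz_1-i\partial_X(\check uz_1)=\check v''$. Testing this equation, and using linearity in $\check v$ and the uniform boundedness principle, we get
\begin{equation}\label{ub}
\Big|\iint\chi\,\check v''\,dX\,dT\Big|\le C\|\check v\|_{\mathcal B}\,\|\partial_T\chi-i\check u\,\partial_X\chi\|_{L^1}
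\end{equation}
for all complex $\check v\in\mathcal B$ and all $\chi\in C_c^\infty(\R\times(-\Lambda,\Lambda))$. We rescale $X$ and $T$ so that $\Lambda=1$. This replaces $\sigma_0$ by $\sigma=\sigma_0/\Lambda$. The function
\[
\zeta=X+\int_0^{X+T}\frac{i\check u(Y)}{1-i\check u(Y)}\,dY
\]
solves $\partial_T\zeta=i\check u\,\partial_X\zeta$. On the square $|X|,|T|\le1$ we have $c\delta(X+T)^2\le\Im\zeta\le\delta/2$ and $|\Re\zeta-X|\le\delta\Im\zeta$. Here and below $c\in(0,1)$ denotes absolute constants. It follows that
\[
\Re(i\zeta-\zeta^2)\le-\tfrac12X^2-\tfrac12\Im\zeta\le-c\delta(X^2+T^2).
\]

Let $\chi_0$ be a cut-off supported in the open square and equal to $1$ for $|X|,|T|\le1/2$. For $\xi\to\infty$ insert
\[
\chi=\chi_0\,e^{\xi(i\zeta-\zeta^2)},\qquad\check v=e^{-\xi(iX+X^2)}
\]
into \eqref{ub}. The sum of the two exponents is $\xi$ times a function whose Taylor series starts with $-2X^2-\delta(X+T)^2/2$. Rescaling by $\xi^{-1/2}$ and using dominated convergence, we see that the left-hand side of \eqref{ub}, divided by $\xi$, has a positive limit. The $L^1$-norm on the right-hand side is $\mathcal O(e^{-c\delta\xi})$.

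If $\mathcal B=H^s$, then $\|\check v\|_{\mathcal B}$ grows only polynomially in $\xi$. This is a contradiction for every $\Lambda$ and arbitrarily small $\delta$.

In the Gevrey case $\|\check v\|_{G_\sigma}\le C\xi e^{(\sigma+\sigma^2)\xi}$, and we reach a contradiction for $\Lambda=4\sigma_0/(c\delta)$. In the original variables $\|\check u\|_{G_{\sigma_0}}=\mathcal O(\delta\Lambda^{1/2})=\mathcal O(\delta^{1/2})$, which tends to $0$ with $\delta$. So no single $C_{wh}$ works for all $T_0$.
\end{proof}

\end{document}
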